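\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bu}{\mathbf u}
\newcommand{\bB}{\mathbf B}
\newcommand{\bE}{\mathbf E}
\newcommand{\bS}{\mathbf S}
\newcommand{\be}{\mathbf e}
\newcommand{\ke}{\mathfrak e}
\newcommand{\fb}{\mathfrak b}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Collimation of magnetized winds]{Collimation and logarithmic decay of the Poynting flux for steady axisymmetric magnetohydrodynamic winds}
\author{Claude}
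\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a steady axisymmetric magnetized wind collimates along its axis, and that its Poynting flux decays like the inverse of the logarithm of the distance. The constant in this law and the exponents of the paraboloidal stream surfaces are expressed by the invariants of the flow. These laws were predicted by Heyvaerts, Norman and others through formal asymptotics, and they have been disputed. We obtain them for bounded weak solutions of the classical or relativistic ideal MHD system whose radial velocity is bounded below. Shocks and current sheets are allowed, and neither equatorial symmetry nor any decay at infinity is assumed. The main tool is a virial identity with a weight that depends on the Lagrangian coordinate.
\end{abstract}

\maketitle

\section{Introduction and main results}

A perfectly conducting gas in steady motion around a central body obeys the ideal magnetohydrodynamic (MHD) system
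\begin{equation}\label{mhd}
\begin{cases}
\dv(\rho\bu)=0,\\
\dv T=-\rho\nabla\Phi,\\
\dv\big(\rho(\ke+\gamma h+\Phi)\bu+\bS\big)=0,\\
\dv\bB=0,\quad \curl\bE=0,\quad \bE=-\bu\times\bB .
\end{cases}
\end{equation}
Here $\rho$ is the density in the frame of the body, $\bu$ is the velocity, $\bB$ and $\bE$ are the magnetic and electric fields, $\bS=\bE\times\bB$ is the Poynting vector, and $\Phi=-g/|x|$ with $g\ge0$. If $\kappa\geq0$ denotes the inverse square of the speed of light, the stress tensor is
\[
T=\rho\gamma(1+\kappa h)\,\bu\otimes\bu+\Big(p+\frac{|\bB|^2+\kappa|\bE|^2}{2}\Big)I-\bB\otimes\bB-\kappa\,\bE\otimes\bE .
\]
The Lorentz factor $\gamma$, the specific kinetic energy $\ke$, the enthalpy $h$ and the pressure $p$ are related by
\[
\gamma=(1-\kappa|\bu|^2)^{-1/2},\qquad \ke=\frac{\gamma^2|\bu|^2}{\gamma+1},\qquad \rho h=\nu\gamma p,
\]
where $\nu>1$ is a constant and $\nu/(\nu-1)$ is the adiabatic exponent. The case $\kappa=0$ is classical MHD with gravity. The case $\kappa>0$, $g=0$ is special relativistic MHD. We treat the two together.

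We are concerned with the far field of a wind blown by a rotating magnetized body. Rotation winds up the field, and part of the energy leaves as Poynting flux. Two questions arise: does the tension of the wound-up field bend the wind into jets, and does any Poynting flux reach infinity? For pulsar winds the second question underlies the $\sigma$-problem \cite{KC}. Heyvaerts and Norman \cite{HN89} argued that every such wind collimates, into paraboloids if no electric current reaches infinity and into cylinders otherwise. Their argument was extended to relativistic winds in \cite{CLB}. Paraboloidal surfaces and a logarithmic decline of the current were derived asymptotically in \cite{Ei,BL,To,Shu,LE}, and collimation was observed numerically in \cite{Sa,BT}. The most complete description is that of \cite{HNa,HNb,HNc}. It is built from a WKB approximation and matched boundary layers, and a nonzero limiting current is excluded there on physical grounds. These derivations concern flows without shocks, and they discard terms of the transverse force balance according to an assumed ordering. Okamoto \cite{O99,O03} contested this step and concluded that the far field is conical, while Vlahakis \cite{Vl} proposed asymptotic shapes along which the Poynting flux is converted much faster than logarithmically. We are not aware of a proof of any of these scenarios from \eqref{mhd}.

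In this paper we answer both questions, without an ansatz, for winds that fill the exterior of a ball and do not stagnate. Let $(r,\theta,\ph)$ be spherical coordinates about the $x_3$-axis, with frame $(\be_r,\be_\theta,\be_\ph)$. Put $\varpi=r\sin\theta$ and $\Omega=\{r>r_0\}$.

\begin{definition}\label{wind}
A \emph{wind} is an axisymmetric distributional solution $(\rho,\bu,p,\bB)\in L^\infty_{\rm loc}(\Omega)$ of \eqref{mhd}, with $\rho>0$ and $p\ge0$, such that $1/\rho$ and $|\bE|/\varpi$ are locally bounded and
\begin{equation}\label{bounds}
\rho+\gamma|\bu|+h\le C_0,\qquad u_r\ge 1/C_0\qquad\text{in }\Omega
\end{equation}
for some constant $C_0$.
\end{definition}

The condition on $\bE/\varpi$ is automatic if the fields are locally Lipschitz near the axis. No entropy condition is needed. Quantities attached to a sphere are defined for almost every $r$, and their limits are taken outside a null set.

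The stream surfaces of a wind are the level sets of
\begin{equation}\label{defm}
m(r,\theta)=r^2\int_0^\theta(\rho u_r)(r,\theta')\sin\theta'\,d\theta'\in[0,M],
\end{equation}
where $2\pi M$ is the total mass flux. We write the surface with label $m$ as $\theta=\Theta(r,m)$, and put $\varpi(r,m)=r\sin\Theta(r,m)$. In Section 2 we check that the classical invariants persist for weak solutions. That is, there are bounded functions $\beta,\omega,H$ of $m$, with $\operatorname{ess\,inf}H>0$, such that
\begin{equation}\label{inv}
\bB=\beta\rho\bu-\omega\rho\varpi\,\be_\ph,\qquad H=\ke+\gamma h+\Phi+\frac{S_r}{\rho u_r}.
\end{equation}
The ratio $\omega/\beta$ is the angular velocity of the field lines, and $\omega\equiv0$ exactly when $\bE\equiv0$. Set
\begin{equation}\label{defG}
\gamma_\infty=1+\kappa H,\qquad q=\sqrt{2H+\kappa H^2},\qquad G(m)=\int_0^m\frac{|\omega|}{q}\,dm' .
\end{equation}
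Thus $\gamma_\infty$ and $q$ are the Lorentz factor and the specific momentum of a particle with kinetic energy $H$. We say that $f(r)\to f_\infty$ \emph{in the mean} if $R^{-1}\int_R^{2R}|f-f_\infty|\,dr\to0$ as $R\to\infty$.

\begin{theorem}\label{main}
Every wind has the following properties as $r\to\infty$.
\begin{enumerate}
\item[(i)] $\Theta(r,m)$ converges for all but countably many $m$. There are $0\le m_1\le m_2\le M$ such that the limit is $0$ for $m<m_1$ and $\pi$ for $m>m_2$, and $\omega=0$ almost everywhere in $(m_1,m_2)$.

\item[(ii)] Put $\Lambda_1=G(m_1)$ and $\Lambda_2=G(M)-G(m_2)$. Then, in the mean,
\[
\frac{\log\varpi(r,m)}{\log r}\longrightarrow
\begin{cases}
G(m)/\Lambda_1&\text{if }0<m<m_1\text{ and }\Lambda_1>0,\\
(G(M)-G(m))/\Lambda_2&\text{if }m_2<m<M\text{ and }\Lambda_2>0.
\end{cases}
\]

\item[(iii)] Let $\Lambda(m)=\Lambda_1$ for $m\le m_1$ and $\Lambda(m)=\Lambda_2$ for $m>m_1$. Then, in the mean,
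\begin{equation}\label{local}
\int_0^M\Big|\frac{S_r}{\rho u_r}\,\log r-\Lambda(m)\gamma_\infty|\omega|\Big|\,dm\longrightarrow0 .
\end{equation}
In particular, the Poynting flux $P(r)$ through the sphere of radius $r$ satisfies
\[
P(r)\log r\longrightarrow 2\pi\int_0^M\Lambda(m)\gamma_\infty|\omega|\,dm
\]
in the mean, and the limit is positive unless $\omega\equiv0$.

\item[(iv)] The flux of $x_3$-momentum through the sphere of radius $r$ has a limit $2\pi F_\infty$. If there is no interval on which $\omega$ vanishes almost everywhere, then $0<m_1=m_2<M$, and $m_1$ is determined by
\begin{equation}\label{divide}
\int_0^{m_1}q\,dm-\int_{m_1}^Mq\,dm=F_\infty .
\end{equation}
\end{enumerate}
\end{theorem}

When the ram pressure dominates the total pressure in the frame of the gas,
\[
\Pi=p+\tfrac12\big(|\bB|^2-\kappa|\bE|^2\big),
\]
the averaging in $r$ can be removed.

\begin{theorem}\label{fast}
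Let $\nu\ge2$, and suppose that a wind satisfies
\begin{equation}\label{ram}
\Pi\le\tfrac32\,\rho\gamma u_r^2\qquad\text{for all large }r.
\end{equation}
Then the limits in Theorem \ref{main}(ii) and (iii) are ordinary limits as $r\to\infty$.
\end{theorem}

The condition $\nu\ge2$ says that the adiabatic exponent is at most $2$. For $\kappa=0$, condition \eqref{ram} holds whenever $u_r$ exceeds the fast magnetosonic speed $c_f$, because $\rho c_f^2\ge\max(p,|\bB|^2)$.

\begin{remark}
For a wind with equatorial symmetry, $\Lambda_1=\Lambda_2=G(M)/2$, and (ii), (iii) agree with the formal expansions of \cite{HNa,HNb}. So the picture of Heyvaerts and Norman is the correct one: almost no stream surface with $\omega\ne0$ is asymptotically conical, and the total Poynting flux cannot decay faster than $1/\log r$. Without symmetry the two jets have separate constants, which are fixed by \eqref{divide}. We have not found this rule in the literature. Like \cite{HN89}, our theorems describe a given wind. We do not prove that global winds with $\omega\not\equiv0$ exist.
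\end{remark}

\begin{remark}
The lower bound on $u_r$ cannot be replaced by $u_r\geq0$. Let $\kappa=g=0$, and let $w\ge0$ be a smooth nonzero function with compact support in $(0,r_0)$. The pinch
\[
\rho=1,\quad p=\frac1{2(1+\varpi^2)^2},\quad \bB=\frac{\varpi}{1+\varpi^2}\,\be_\ph,\quad \bu=\operatorname{sgn}(x_3)\,w(\varpi)\,\be_3
\]
is a smooth bounded solution in $\Omega$, and its Poynting flux is a positive constant.
\end{remark}

Let us explain how the proof works. The flux of radial momentum is increasing, up to a small gravitational term, and energy conservation dictates its limit. As a function of $t=\log r$, the distance $Z$ to this limit is to leading order half the square of the $L^2$ norm of a normalized current $k$. The mass of $k$ is a constant, and up to a small error it is spread over an interval of length $2t$. This bounds $Z$ from below by a multiple of $1/t$. The difficulty is to obtain the matching upper bound with no information on the solution beyond \eqref{bounds}. For this we test the momentum equation with a meridional vector field whose amplitude is linear in $G(m)$. Since $G(m)$ is transported, the stresses acting on its gradient combine into the nonnegative quantity $\Pi$. The result is a differential inequality for $Z$ with the sharp constant. As the two bounds coincide, $k$ must be nearly constant in each hemisphere, and (ii), (iii) follow.

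Our identities belong to the family of the virial theorem of Chandrasekhar and Fermi \cite{CF} and the estimates of Morawetz \cite{Mo}. Testing against a primitive of the quantity to be estimated is familiar from the density bounds of Lions \cite{Li}. The transformation $(r,\theta)\mapsto(r,m)$ is classical. It was used for axisymmetric flows with shocks in \cite{WXX}, where $m$ is replaced by $\sqrt m$ to make it invertible on the axis; we need to invert it only away from the axis.

Section 2 contains the Lagrangian description of a wind, the momentum identities and an expansion of the stresses. Theorem \ref{main} is proved in Section 3 and Theorem \ref{fast} in Section 4.

\section{The reformulation of the wind problem}

From now on a wind is fixed. The positive constants $c$, $C$, and those implied by $O(\cdot)$, may depend on it. We use the variables
\[
t=\log r,\qquad s=\log\tan\frac\theta2\in\mathbb R,
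\]
and assume, after enlarging $r_0$, that $t_0=\log r_0\ge1$. Then
\[
\sin\theta=\frac1{\cosh s}\le2e^{-|s|},\qquad \partial_s=\sin\theta\,\partial_\theta,\qquad dA:=r^2\sin\theta\,d\theta=\varpi^2ds .
\]
An integral in $dA$, $ds$ or $dm$ with no limits is taken over the whole meridian at fixed $t$. We regard $m$ and $\Theta$ as functions of $t$ rather than $r$.

\subsection{Lagrangian formulation}

\begin{lemma}\label{lag}
The map $(t,\theta)\mapsto(t,m)$ is a homeomorphism of $(t_0,\infty)\times[0,\pi]$ onto $(t_0,\infty)\times[0,M]$, and it is locally bi-Lipschitz away from the axis. One has
\begin{equation}\label{mder}
dm=\rho u_r\,dA,\qquad m_t=-\frac{u_\theta}{u_r}\,m_\theta,\qquad \partial_t\Theta=\frac{u_\theta}{u_r}.
\end{equation}
The formulas \eqref{inv} hold with $\beta,\omega,H\in L^\infty(0,M)$. If $b=\rho\omega\varpi$ and $\sigma=b^2/\rho$, then
\begin{gather}
\bE=b(u_\theta\be_r-u_r\be_\theta),\qquad \frac{S_r}{\rho u_r}=\sigma-\beta bu_\ph,\label{ES}\\
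\sigma\le C,\qquad |\bB|^2+|\bE|^2+|T|\le C\rho,\qquad \int\rho\,dA\le C.\label{basic}
\end{gather}
\end{lemma}

\begin{proof}
By the first equation in \eqref{mhd}, there is a function $m$, locally Lipschitz up to the axis, with
\[
m_\theta=r^2\rho u_r\sin\theta,\qquad m_t=-r^2\rho u_\theta\sin\theta .
\]
It is constant on each half of the axis, so it can be normalized as in \eqref{defm}. Away from the axis $m_\theta$ is locally bounded below. This proves the first assertion and \eqref{mder}.

Suppose that an axisymmetric function $f$ is locally bounded and satisfies $\dv(f\rho\bu)=0$ away from the axis. Test this equation with $\zeta(t,m)$, where $\zeta$ is smooth with compact support in $(t_0,\infty)\times(0,M)$. The result is $\iint f\,\partial_t\zeta\,dm\,dt=0$. Hence $f$ is a function of $m$.

The equation $\curl\bE=0$ shows that $\varpi E_\ph$ is constant, and this constant is zero because $\bE$ is locally bounded. So the meridional parts of $\bB$ and $\bu$ are parallel, and $\bB=\beta\rho\bu-b\,\be_\ph$ for some functions $\beta$ and $b=\rho\omega\varpi$. It follows that $\bE=b\,\bu\times\be_\ph=-\omega\nabla m$, and that the meridional part of $\bS$ is $-bB_\ph$ times that of $\bu$. This gives \eqref{ES}.

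The equations $\dv\bB=0$, $\curl\bE=0$ and the energy equation now read $\dv(f\rho\bu)=0$ with $f=\beta$, $\omega$ and $H$, respectively. These three functions therefore depend only on $m$. They are bounded on any closed spherical shell by Definition \ref{wind}, and so they are bounded on $(0,M)$.

Finally, $|\beta bu_\ph|\le C\sqrt\sigma$ by \eqref{bounds}. The formula for $H$ thus gives $\sigma-C\sqrt\sigma\le C$, so that $\sigma\le C$. The rest of \eqref{basic} follows from \eqref{inv}, \eqref{bounds} and $\int\rho u_r\,dA=M$.
\end{proof}

\subsection{The momentum identities}
The transverse trace of the stress tensor is nonnegative:
\[
d:=T_{\theta\theta}+T_{\ph\ph}=\rho\gamma(1+\kappa h)(u_\theta^2+u_\ph^2)+2p+B_r^2+\kappa E_r^2 .
\]
Put
\[
D(t)=\int d\,dA,\qquad \eps=\frac d\rho+\frac1r .
\]
Then $\eps\le C$ and $\int\rho\eps\,dA\le D+Ce^{-t}$. By Lemma \ref{lag} and the identity $\beta=B_r/(\rho u_r)$,
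\begin{equation}\label{small}
u_\theta^2+u_\ph^2+h+\frac{B_r^2+B_\theta^2+E_r^2}{\rho}\le C\eps,\qquad |\beta bu_\ph|\le C\sqrt\sigma\,\eps .
\end{equation}
Moreover,
\begin{equation}\label{Trt}
T_{r\theta}=\rho\big(\gamma(1+\kappa h)+\kappa\sigma\big)u_ru_\theta-B_rB_\theta,\qquad |T_{r\theta}|\le C\rho|u_\theta| .
\end{equation}
In particular $\int|T_{r\theta}|\,dA\le C\sqrt D\le C$. For a weight $a(t,\theta)$ we define
\[
Y_a(t)=\int T_{r\theta}\,a\sin\theta\,dA .
\]
We also put $F(t)=\int(T_{rr}\cos\theta-T_{r\theta}\sin\theta)\,dA$, so that $2\pi F$ is the flux of $x_3$-momentum.

\begin{lemma}\label{mom}
One has
\begin{equation}\label{thrust}
\frac d{dt}\int T_{rr}\,dA=D+O(e^{-t}),\qquad F'=O(e^{-t}).
\end{equation}
If $a$ is locally Lipschitz on $(t_0,\infty)\times[0,\pi]$, then $Y_a$ is locally Lipschitz and
\begin{equation}\label{virial}
\int\big(T_{\theta\theta}\,a_s+T_{r\theta}\,a_t\sin\theta\big)\,dA=Y_a'+Y_a-\int d\,a\cos\theta\,dA .
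\end{equation}
Furthermore, $D\in L^1(t_0,\infty)$ and $H\ge c$ almost everywhere.
\end{lemma}

\begin{proof}
The momentum equation says that $\int T:\nabla\mathbf X\,dx=\int\rho\nabla\Phi\cdot\mathbf X\,dx$ for Lipschitz fields $\mathbf X$ with compact support. For axisymmetric integrands, $dx=2\pi r\,dA\,dt$.

Let $\eta(t)$ be a test function. For $\mathbf X=\eta\be_r$ one has $r\,T:\nabla\mathbf X=\eta'T_{rr}+\eta d$. This choice and $\mathbf X=\eta\be_3$ give \eqref{thrust}, since $gr^{-1}\int\rho\,dA=O(e^{-t})$. For $\mathbf X=f\be_\theta$ with $f=\eta a\sin\theta$, gravity does not contribute and
\[
r\,T:\nabla\mathbf X=T_{r\theta}(f_t-f)+T_{\theta\theta}f_\theta+T_{\ph\ph}f\cot\theta .
\]
This gives \eqref{virial}.

Since $\int T_{rr}\,dA$ is bounded and $D\ge0$, \eqref{thrust} shows that $D$ is integrable. Hence $\iint\eps\,dm\,dt<\infty$, and $\eps$ takes arbitrarily small values on almost every stream surface. As $H\ge u_r^2/2-C\eps$ by \eqref{ES} and \eqref{small}, we obtain $H\ge1/(2C_0^2)$.
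\end{proof}

\subsection{Expansion of the stresses}
The functions in \eqref{defG} are now well defined, $c\le q\le C$, and $G$ is Lipschitz. We write $G$ also for $G(m(t,\theta))$, and introduce the normalized current
\[
k=\partial_sG=\frac{|\omega|\rho u_r\varpi^2}{q}.
\]
It satisfies
\begin{equation}\label{kfacts}
\frac{k^2}{\varpi^2}=\frac{b^2u_r^2}{q^2},\qquad \sigma=\frac{q}{u_r}\,|\omega|k\le Ck,\qquad k\le C\varpi^2 .
\end{equation}
In particular the measures $k^2ds$, $b^2dA$ and $\sigma\,dm$ are comparable. Put $v=q/\gamma_\infty$ and $j=qk/(\gamma|\bu|)$, so that $ck\le j\le Ck$.

\begin{lemma}\label{expand}
The following relations hold almost everywhere:
\begin{gather}
u_r=v+O(\eps+\sigma),\qquad \gamma=\gamma_\infty+O(\eps+\sigma),\qquad j=k\big(1+O(\eps+\sigma)\big),\label{e1}\\
cb^2-C\rho\eps\le T_{\theta\theta}\le Cb^2+C\rho\eps,\qquad T_{r\theta}=q\rho u_\theta+O(\rho\eps+b^2|u_\theta|),\label{e2}\\
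q\rho u_r-T_{rr}=\frac{k^2}{2\varpi^2}+O(\rho\eps+\rho\sigma^2),\label{e3}\\
T_{\theta\theta}-\frac{u_\theta}{u_r}\,T_{r\theta}=\Pi\ge\frac{j^2}{2\varpi^2}.\label{e4}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{inv}, \eqref{ES} and \eqref{small}, we have $\ke=H-\sigma+O(\eps)$. Both $\ke$ and $H$ lie in a compact subset of $(0,\infty)$. Also $\gamma=1+\kappa\ke$ and $|\bu|=V(\ke)$, where
\[
V(y)=\frac{\sqrt{2y+\kappa y^2}}{1+\kappa y},\qquad V(H)=v,\qquad V'(H)=\frac1{v\gamma_\infty^3}.
\]
Since $u_r=|\bu|+O(\eps)$, Taylor's formula gives
\begin{equation}\label{taylor}
u_r=v-\frac{\sigma}{v\gamma_\infty^3}+O(\eps+\sigma^2),\qquad \gamma(1+\kappa h)=\gamma_\infty-\kappa\sigma+O(\eps),
\end{equation}
and \eqref{e1} follows.

Next, $B_\ph^2=(\beta\rho u_\ph-b)^2=b^2+O(\rho\eps)$ and $E_\theta^2=b^2u_r^2$. Therefore
\[
T_{\theta\theta}=\tfrac12(1-\kappa u_r^2)b^2+O(\rho\eps),\qquad
T_{rr}=\rho\gamma_\infty u_r^2+\tfrac12(1-\kappa u_r^2)b^2+O(\rho\eps).
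\]
Here $1-\kappa u_r^2\ge\gamma^{-2}\ge c$. Together with \eqref{Trt} and \eqref{taylor}, this proves \eqref{e2}. Since $1-\kappa u_r^2=\gamma_\infty^{-2}+O(\eps+\sigma)$, we also find
\[
q\rho u_r-T_{rr}=\rho\gamma_\infty u_r(v-u_r)-\frac{b^2}{2\gamma_\infty^2}+O(\rho\eps+\rho\sigma^2)=\frac{b^2}{2\gamma_\infty^2}+O(\rho\eps+\rho\sigma^2).
\]
By \eqref{kfacts} and \eqref{e1}, this is \eqref{e3}.

In the combination \eqref{e4}, the terms coming from $\bu\otimes\bu$ and from $\bB\otimes\bB$ cancel, and those from $-\kappa\bE\otimes\bE$ add up to $-\kappa|\bE|^2$. This proves the equality. For the inequality, use $|\bu||\bB|\ge|\bE|\ge|b|u_r=qk/\varpi$ to get
\[
|\bB|^2-\kappa|\bE|^2\ge\frac{|\bE|^2}{\gamma^2|\bu|^2}\ge\frac{j^2}{\varpi^2}.\qedhere
\]
\end{proof}

We shall study the bounded functions
\[
Z(t)=\int(q\rho u_r-T_{rr})\,dA,\qquad N(t)=\int k^2ds,\qquad Q(t)=\int\rho\sigma^2dA .
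\]
The integral $\int q\rho u_r\,dA=\int q\,dm$ does not depend on $t$. Hence \eqref{thrust} and \eqref{e3} yield
\begin{equation}\label{ZN}
Z'=-D+O(e^{-t}),\qquad 2Z=N+O(D+Q+e^{-t}).
\end{equation}

\section{Virial estimates and proof of Theorem \ref{main}}

\subsection{The limiting directions}
Put $L(t)=\int b^2\sin\theta\,dA$. Let $a=a(\theta)$ be a weight for which $a^2\sin\theta$ is bounded, and define
\[
W_a(t)=\int_0^Mq(m)\int_0^{\Theta(t,m)}a(\theta)\sin\theta\,d\theta\,dm .
\]
This function is bounded, and $W_a'=\int q\rho u_\theta\,a\sin\theta\,dA$ by \eqref{mder}. From \eqref{e2}, the bound $b^2u_\theta^2\le Cd$ and the Cauchy--Schwarz inequality, we get
\begin{equation}\label{YW}
|Y_a-W_a'|\le C\big(D+\sqrt{LD}+e^{-t}\big).
\end{equation}

\begin{proposition}\label{dir}
The function $L$ is integrable, and $Y_a\to0$ for every Lipschitz weight $a(\theta)$. Assertion (i) of Theorem \ref{main} holds, and
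\begin{equation}\label{equator}
G\big|_{s=0}\longrightarrow\Lambda_1=G(M)-\Lambda_2\qquad\text{as }t\to\infty .
\end{equation}
\end{proposition}

\begin{proof}
Take $a=\theta$ in \eqref{virial}, so that $a_s=\sin\theta$. By \eqref{e2} and \eqref{YW},
\[
cL\le(Y_a+W_a)'+C\big(D+\sqrt{LD}+e^{-t}\big).
\]
We absorb $\sqrt{LD}$ and use that $Y_a+W_a$ is bounded. This shows that $L\in L^1$.

Now let $a(\theta)$ be any Lipschitz weight. Then $|a_s|\le C\sin\theta$, so $Y_a'+Y_a\in L^1$ by \eqref{virial} and \eqref{e2}. Hence $Y_a\to0$. By \eqref{YW} we also have $(Y_a+W_a)'\in L^1$, so $W_a$ converges.

Choosing $a=\cos^{n-1}\theta$, we see that $\int q\cos^n\Theta\,dm$ converges for each $n\ge1$. So the image of the measure $q\,dm$ under $\Theta(t,\cdot)$ converges weakly on $[0,\pi]$. The increasing function $\Theta(t,\cdot)$ is the quantile function of this image, in the variable $\int_0^mq$. It therefore converges to a nondecreasing function $\Theta_\infty$ at every point where $\Theta_\infty$ is continuous.

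Choose $m_1\le m_2$ so that $\Theta_\infty=0$ on $(0,m_1)$, $0<\Theta_\infty<\pi$ on $(m_1,m_2)$, and $\Theta_\infty=\pi$ on $(m_2,M)$. Suppose that $m_1<m'<m''<m_2$. For large $t$, the stream surfaces with labels in $[m',m'']$ stay in a fixed region $|s|\le\ell$. Consequently
\[
G(m'')-G(m')\le\int_{-\ell}^{\ell}k\,ds\le C_\ell\sqrt{L(t)} .
\]
Since $L$ is integrable, the left side is zero. Thus $\omega=0$ almost everywhere in $(m_1,m_2)$. Finally, every limit point of $m(t,\pi/2)$ lies in $[m_1,m_2]$, which gives \eqref{equator}.
\end{proof}

\subsection{The estimate for the current}
For functions of $t$, we write $f_1\preceq f_2$ if $f_1\le f_2+V'$ for almost all large $t$, where $V$ is some locally absolutely continuous function with $V(t)\to0$. Such relations can be added and multiplied by positive constants. Every integrable function $f$ satisfies $f\preceq0$.

\begin{lemma}\label{key}
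Fix $\lambda_1>\Lambda_1$ and $\lambda_2>\Lambda_2$, and put $\lambda^2=\lambda_1^2+\lambda_2^2$. Then, with $C$ depending also on $\lambda_1,\lambda_2$,
\begin{equation}\label{keyest}
N\preceq\frac{\lambda^2}{2t}+\big(t+C\sqrt t\,\big)D,\qquad Q\preceq C\sqrt t\,D .
\end{equation}
\end{lemma}

\begin{proof}
We estimate the middle latitudes and the polar regions with different weights.

{\it Step 1. The middle latitudes.} Let $a^\ell=\max\{-\ell,\min\{s,\ell\}\}$, and use \eqref{virial} with $a=a^{\ell(t)}$, where $\ell(t)=2\sqrt t$. Then $|a|\le\ell$ and $|a_t|\sin\theta\le2e^{-\ell}$, and $a_s$ is the indicator function of $\{|s|<\ell\}$. By \eqref{e2}, the function $N_0=\int_{|s|<2\sqrt t}k^2ds$ satisfies
\[
cN_0\le Y_a'+Y_a+C\sqrt t\,D+Ce^{-\sqrt t}.
\]

Let $a^\infty=s$, and note that $|a^\ell-a^\infty|\sin\theta\le2e^{-\ell}$. For each fixed $n$ we have $Y_{a^n}\to0$ by Proposition \ref{dir}, and $|Y_a-Y_{a^n}|\le Ce^{-n}$ for large $t$. Hence $Y_a\to0$. Next, $Y_a-W_{a^\infty}'$ is integrable by \eqref{YW}, and $W_{a^\infty}$ converges by Theorem \ref{main}(i). So $Y_a'+Y_a\preceq0$, and
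\begin{equation}\label{mid}
N_0\preceq C\sqrt t\,D .
\end{equation}

{\it Step 2. The polar regions.} Let $I_1=\{s<0\}$ and $I_2=\{s>0\}$, and put $G_1=G$, $G_2=G(M)-G$. By \eqref{equator}, $0\le G_i\le\lambda_i$ on $I_i$ for large $t$. Define
\[
\chi=\min\Big\{1,\Big(\frac{|s|}{\sqrt t}-1\Big)_+\Big\},\qquad a=(-1)^i\chi\Big(1-\frac{G_i}{\lambda_i}\Big)\quad\text{on }I_i .
\]
Then $|a|\le1$. On the support of $a$ we have $\sin\theta\le2e^{-\sqrt t}$, so that $|Y_a|\le Ce^{-\sqrt t}$. By \eqref{mder}, $G_t\sin\theta=-ku_\theta/u_r$. Hence \eqref{e4} shows that on $I_i$
\[
T_{\theta\theta}a_s+T_{r\theta}a_t\sin\theta=\frac{\chi k}{\lambda_i}\,\Pi+\Big(1-\frac{G_i}{\lambda_i}\Big)\big(T_{\theta\theta}|\chi_s|+(-1)^iT_{r\theta}\chi_t\sin\theta\big).
\]
We have $T_{\theta\theta}\ge-C\rho\eps$, $|\chi_s|\le t^{-1/2}$ and $|\chi_t|\le1$. So \eqref{virial} and \eqref{e4} give
\[
J:=\sum_{i=1}^2\frac1{2\lambda_i}\int_{I_i}\chi j^2k\,ds\le\big(1+Ct^{-1/2}\big)D+Y_a'+Ce^{-\sqrt t}.
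\]
Since $D$ is integrable and $tY_a'=(tY_a)'-Y_a$, it follows that
\begin{equation}\label{polar}
J\preceq0,\qquad tJ\preceq\big(t+C\sqrt t\,\big)D .
\end{equation}

{\it Step 3. Conclusion.} By \eqref{kfacts}, $\sigma\le C\min\{1,k\}$. Therefore
\[
Q\le C\int\sigma k^2ds\le CN_0+C\int\chi k^3ds\le C(N_0+J),
\]
which proves the second relation in \eqref{keyest}. By \eqref{e1}, $k^2ds\le kj\,ds+C(\rho\eps+\rho\sigma^2)\,dA$. On $I_i$ we use
\[
j\le\frac{\lambda_i}{2t}+\frac{tj^2}{2\lambda_i},\qquad \int_{I_i}k\,ds\le\lambda_i .
\]
This yields
\[
N\le N_0+\frac{\lambda^2}{2t}+tJ+C(D+Q+e^{-t}).
\]
The first relation in \eqref{keyest} now follows from \eqref{mid} and \eqref{polar}.
\end{proof}

\subsection{The sharp decay rate}
Put $K=\Lambda_1^2+\Lambda_2^2$. We compare $k$ with the step function $k_*$ that equals $\Lambda_i/t$ on $I_i\cap\{|s|<t+\sqrt t\}$ and vanishes elsewhere. Since $k\le C\varpi^2\le Ce^{2t-2|s|}$,
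\begin{equation}\label{tail}
\int_{|s|>t+\sqrt t}k\,ds\le Ce^{-2\sqrt t}.
\end{equation}
Together with \eqref{equator}, this gives
\begin{equation}\label{kstar}
\int kk_*\,ds=\frac{K+o(1)}t,\qquad \int k_*^2\,ds=\frac{K+o(1)}t .
\end{equation}
Consequently
\begin{equation}\label{Delta}
\Delta(t):=\int(k-k_*)^2ds=N-\frac{K+o(1)}{t}.
\end{equation}

\begin{proposition}\label{rate}
Let $z(t)=\int_t^\infty D$. Then $Z=z+O(e^{-t})$ and $tz(t)\to K/2$.
\end{proposition}

\begin{proof}
By \eqref{ZN}, $Z$ has a finite limit. By \eqref{ZN} and \eqref{keyest}, $|Z|\preceq C/t+CtD$. Hence $\int_\tau^{2\tau}|Z|\,dt=o(\tau)$ as $\tau\to\infty$. So the limit is zero, and $Z=z+O(e^{-t})$.

The same two estimates now give $2z\preceq\lambda^2/(2t)+(t+C\sqrt t)D$. Fix $\alpha\in(1,2)$. For large $t$ we have $t+C\sqrt t\le2t/\alpha$, and therefore
\[
\alpha z+tz'\le\frac{\alpha\lambda^2}{4t}+V'
\]
for some $V$ that tends to zero. We multiply by $t^{\alpha-1}$ and integrate. After an integration by parts, the last term contributes $o(t^{\alpha-1})$. Thus
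\[
\limsup_{t\to\infty}tz\le\frac{\alpha\lambda^2}{4(\alpha-1)}.
\]
Letting $\alpha\to2$ and $\lambda_i\to\Lambda_i$, we obtain $\limsup tz\le K/2$.

In particular $\sqrt t\,D$ is integrable, and so is $Q$ by \eqref{keyest}. Since $\Delta\ge0$, \eqref{ZN} and \eqref{Delta} give
\[
2z\ge\frac{K+o(1)}t-C(D+Q+e^{-t}).
\]
Integrate over $[\tau,(1+\delta)\tau]$ with $\delta>0$ fixed. As $z$ is nonincreasing,
\[
2\delta\tau z(\tau)\ge K\log(1+\delta)-o(1).
\]
Letting $\tau\to\infty$ and then $\delta\to0$ proves that $\liminf tz\ge K/2$.
\end{proof}

To pass to shells $R<r<2R$, we use the local averages
\[
\av f=\frac12\int_{t_0}^\infty e^{-|t-\tau|}f(t)\,dt,\qquad \tau=\log R .
\]

\begin{proposition}\label{shell}
As $\tau\to\infty$, one has $\av{D+Q+\Delta}=o(1/\tau)$.
\end{proposition}

\begin{proof}
By Proposition \ref{rate}, $\tau z(\tau+y)\to K/2$ for each $y$, and $\tau z(\tau+y)\le C(1+|y|)$ whenever $\tau+y>t_0$. We use dominated convergence, after an integration by parts in the case of $D=-z'$. This gives
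\begin{equation}\label{avz}
\av z=\frac{K+o(1)}{2\tau},\qquad \av D=o(1/\tau).
\end{equation}

To estimate $Q$, let $\bar G(t)=\frac12\int_0^\pi G\sin\theta\,d\theta$. Then
\[
|\bar G'|\le C\int\rho|u_\theta|\,dA\le C\sqrt D,\qquad |G-\bar G(t)|\le C\sqrt{(1+|s|)N},
\]
where the second bound is the Cauchy--Schwarz inequality for $\partial_sG=k$. The first bound gives $|\bar G(t)-\bar G(\tau)|^2\le C|t-\tau|\,z(\min\{t,\tau\})$, and hence $\av{|\bar G-\bar G(\tau)|^2}\le C/\tau$.

Apply \eqref{virial} with the weight $a=G-\bar G(\tau)$, which is bounded uniformly in $\tau$. By \eqref{kfacts} and \eqref{e4},
\[
Q\le C\int k^3ds\le C\int\Pi k\,dA\le C(Y_a'+Y_a)+CD .
\]
Moreover $|Y_a|\le C\sqrt D\,\big(\sqrt N+|\bar G-\bar G(\tau)|\big)$. Averaging, and integrating $Y_a'$ by parts, we find
\[
\av Q\le C\av D+C\av D^{1/2}\big(\av N+1/\tau\big)^{1/2}+Ce^{-\tau}.
\]
By \eqref{ZN} and \eqref{avz}, $\av N\le C/\tau+C\av Q$. So Young's inequality yields $\av Q=o(1/\tau)$. Now \eqref{ZN} and \eqref{avz} give $\av N=(K+o(1))/\tau$, and \eqref{Delta} gives $\av\Delta=o(1/\tau)$.
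\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Assertion (i) is contained in Proposition \ref{dir}. We treat the remaining three in turn.

{\it Step 1. The shape of the stream surfaces.} Fix $m\in(0,m_1)$, and let $s=s(t)$ be the position of this surface. For large $t$ we have $s<0$, and therefore $m\le C\varpi^2$. So $\log\varpi=t-|s|+O(1)$ is bounded below. By \eqref{tail} and the Cauchy--Schwarz inequality,
\[
G(m)=\int_{-\infty}^sk\,ds'=\frac{\Lambda_1}t\big(t+\sqrt t-|s|\big)_++O\big(\sqrt{t\Delta}\big)+o(1).
\]
Hence
\begin{equation}\label{shape}
\Big|G(m)-\Lambda_1\frac{\log\varpi}{t}\Big|\le C\sqrt{t\Delta}+o(1).
\end{equation}
The right side tends to zero in the mean by Proposition \ref{shell}. The case $m>m_2$ is symmetric, and (ii) is proved.

{\it Step 2. The Poynting flux.} By \eqref{ES}, \eqref{small}, \eqref{kfacts} and \eqref{e1},
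\[
\frac{S_r}{\rho u_r}=\gamma_\infty|\omega|k+O\big(\sqrt\sigma\,\eps+\sigma^2\big).
\]
Put $X(t)=\int(\sqrt\sigma\,\eps+\sigma^2)\,dm$. Since $|\omega|\,dm=qk\,ds$, the integral in \eqref{local} is at most
\[
Ct\int|k-k_*|\,k\,ds+C\int|tk_*-\Lambda(m)|\,k\,ds+CtX .
\]
The first term is at most $Ct\sqrt{\Delta N}$, and $N\le\Delta+C/t$. In the second term, $tk_*$ differs from $\Lambda(m)$ only where $|s|\ge t+\sqrt t$, or where $m$ lies between $m_1$ and $m(t,\pi/2)$. So this term is $o(1)$ by \eqref{tail} and \eqref{equator}. Thus the integral in \eqref{local} is at most
\begin{equation}\label{poy}
C\big(\sqrt{t\Delta}+t\Delta+tX\big)+o(1).
\end{equation}
As $X\le C(D+Q+e^{-t})$, Proposition \ref{shell} proves \eqref{local}. The rest of (iii) follows from the formula $P=2\pi\int S_r/(\rho u_r)\,dm$.

{\it Step 3. The dividing surface.} By \eqref{thrust}, $F=F_\infty+O(e^{-t})$ for some constant $F_\infty$. By \eqref{Trt} and \eqref{e3},
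\[
\Big|F-\int q\cos\Theta\,dm\Big|\le C\big(N+Q+\sqrt D+e^{-t}\big).
\]
The right side tends to zero in the mean, so $F_\infty=\int q\cos\Theta_\infty\,dm$. Under the hypothesis of (iv), assertion (i) forces $m_1=m_2$. This gives \eqref{divide}, which determines $m_1$ because $q>0$. Also $K>0$.

Suppose that $m_1=0$. Then $F_\infty=-\int q\,dm$, and hence
\[
\int\big(T_{rr}(1+\cos\theta)-T_{r\theta}\sin\theta\big)\,dA=-Z+O(e^{-t}).
\]
We have $T_{rr}\ge\rho u_r^2-d/2$. By \eqref{Trt} and $\sin^2\theta\le2(1+\cos\theta)$, we also have
\[
|T_{r\theta}|\sin\theta\le\rho u_r^2(1+\cos\theta)+Cd .
\]
So the last integral is at least $-CD$, and $Z\le CD+Ce^{-t}$. This contradicts Proposition \ref{rate}, because $D$ is integrable and $K/(2t)$ is not. Hence $m_1>0$, and $m_1<M$ by symmetry.
\end{proof}

\section{Pointwise asymptotics of fast winds}

In this section we assume that $\nu\ge2$ and that \eqref{ram} holds. We show that the integrand of $Z$ is then coercive, so that Proposition \ref{rate} controls almost every single sphere. Put
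\[
\tilde H=H-\Phi,\qquad \tilde q=\sqrt{2\tilde H+\kappa\tilde H^2}=q+O(1/r).
\]
The first lemma is purely algebraic.

\begin{lemma}\label{alg}
One has $(\tilde q\rho u_r)^2-|T\be_r|^2\ge\Pi\,\big(2\rho\gamma u_r^2-\Pi\big)$.
\end{lemma}

\begin{proof}
If $\kappa=0$, then $T\be_r=\rho u_r\bu+\Pi\be_r-B_r\bB$ and
\[
\tilde q^{\,2}=|\bu|^2+\frac{2\nu p}\rho+\frac{2\big(|\bB|^2u_r-(\bu\cdot\bB)B_r\big)}{\rho u_r}.
\]
The left side of the asserted inequality therefore equals
\[
\rho u_r^2\big(|\bB|^2+2(\nu-1)p\big)-\Pi^2+2pB_r^2 ,
\]
and the claim follows from $\nu\ge2$.

If $\kappa>0$, we choose units in which $\kappa=1$. Let $n=\rho/\gamma$ and $w=n+\nu p$, and introduce the four-vectors
\[
U=\gamma(1,\bu),\qquad \fb=\big(\gamma\,\bu\cdot\bB,\ \bB/\gamma+\gamma(\bu\cdot\bB)\bu\big).
\]
In the Minkowski metric $\eta$ of signature $(-,+,+,+)$, they satisfy $U\cdot U=-1$, $U\cdot\fb=0$ and $\fb^2:=\fb\cdot\fb=|\bB|^2-|\bE|^2$. The energy-momentum tensor is $(w+\fb^2)U\otimes U+\Pi\eta-\fb\otimes\fb$; see \cite{An}. Its radial column is $\big(\rho u_r(1+\tilde H),T\be_r\big)$. Computing the Minkowski square of this column, with $2\Pi=2p+\fb^2$, gives
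\[
\rho^2u_r^2(1+\tilde H)^2-|T\be_r|^2=(w+\fb^2)(w-2p)U_r^2-\Pi^2+2p\,\fb_r^2 .
\]
Now subtract $\rho^2u_r^2=n^2U_r^2$. Since $w-2p\ge n$,
\[
(w+\fb^2)(w-2p)-n^2\ge n(\nu p+\fb^2)\ge2n\Pi .
\]
As $nU_r^2=\rho\gamma u_r^2$, the lemma follows.
\end{proof}

\begin{lemma}\label{coercive}
For large $t$, the function $\zeta=\tilde q\rho u_r-T_{rr}$ satisfies $\zeta\ge c(d+b^2)$. Where $\eps+\sigma\le t^{-1/2}$, it also satisfies
\[
\zeta\ge\big(1-Ct^{-1/2}\big)\frac{k^2}{2\varpi^2}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{alg} and \eqref{ram}, $|T_{rr}|\le\tilde q\rho u_r$. Hence
\begin{equation}\label{zeta}
\zeta\ge\frac{\Pi(2\rho\gamma u_r^2-\Pi)+T_{r\theta}^2+T_{r\ph}^2}{2\tilde q\rho u_r}\ge c\,\Pi+c\,\frac{T_{r\theta}^2+T_{r\ph}^2}{\rho}.
\end{equation}
We have $\Pi\ge p+|\bB|^2/(2\gamma^2)$ and $b^2\le C|\bE|^2\le C|\bB|^2$. Moreover,
\[
(T_{r\theta},T_{r\ph})=\rho\gamma(1+\kappa h)u_r\,(u_\theta,u_\ph)+O(|\bB|^2).
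\]
Since $|\bB|^2\le C\rho$, the right side of \eqref{zeta} also controls $\rho(u_\theta^2+u_\ph^2)$. This proves the first assertion.

For the second, note that $\gamma u_r/\tilde q=1+O(\eps+\sigma)$ by \eqref{e1}, and that $\Pi\le C\rho(\eps+\sigma)$. So the first inequality in \eqref{zeta} gives $\zeta\ge\big(1-C(\eps+\sigma)\big)\Pi$. It remains to apply \eqref{e4} and \eqref{e1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fast}]
By Proposition \ref{rate},
\[
\int\zeta\,dA=Z+O(e^{-t})=\frac{K+o(1)}{2t}.
\]
Lemma \ref{coercive} then shows that $\int(\eps+\sigma)\,dm\le C/t$. Let $\mathcal B$ be the part of the meridian where $\eps+\sigma>t^{-1/2}$, and let $\mathcal G$ be its complement. Then
\[
\int_{\mathcal B}k\,ds\le C\int_{\mathcal B}dm\le Ct^{-1/2}.
\]
With \eqref{kstar}, this implies
\[
\int_{\mathcal G}k^2ds\ge2\int_{\mathcal G}kk_*\,ds-\int k_*^2\,ds=\frac{K+o(1)}t .
\]
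On the other hand, Lemma \ref{coercive} gives
\[
\frac{K+o(1)}{t}=2\int\zeta\,dA\ge\big(1-Ct^{-1/2}\big)\int_{\mathcal G}k^2ds+c\int_{\mathcal B}(\eps+\sigma)\,dm-Ce^{-t}.
\]
Comparing the last two inequalities, we obtain
\[
\int_{\mathcal G}k^2ds=\frac{K+o(1)}t,\qquad \int_{\mathcal B}(\eps+\sigma)\,dm=o(1/t).
\]
Since $k^2ds\le C\sigma\,dm$, it follows that $N=(K+o(1))/t$. Hence $t\Delta\to0$ by \eqref{Delta}. Furthermore,
\[
X\le Ct^{-1/4}\int_{\mathcal G}(\eps+\sigma)\,dm+C\int_{\mathcal B}(\eps+\sigma)\,dm=o(1/t).
\]
Thus the bounds \eqref{shape} and \eqref{poy} tend to zero as $t\to\infty$, which proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} A. M. Anile, \emph{Relativistic Fluids and Magneto-fluids}, Cambridge University Press, 1989.

\bibitem{BL} M. C. Begelman and Z.-Y. Li, Asymptotic domination of cold relativistic MHD winds by kinetic energy flux, \emph{Astrophys. J.} 426 (1994), 269.

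\bibitem{BT} S. Bogovalov and K. Tsinganos, On the magnetic acceleration and collimation of astrophysical outflows, \emph{Mon. Not. R. Astron. Soc.} 305 (1999), 211.

\bibitem{CF} S. Chandrasekhar and E. Fermi, Problems of gravitational stability in the presence of a magnetic field, \emph{Astrophys. J.} 118 (1953), 116.

\bibitem{CLB} T. Chiueh, Z.-Y. Li and M. C. Begelman, Asymptotic structure of hydromagnetically driven relativistic winds, \emph{Astrophys. J.} 377 (1991), 462.

\bibitem{Ei} D. Eichler, Magnetic confinement of jets, \emph{Astrophys. J.} 419 (1993), 111.

\bibitem{HN89} J. Heyvaerts and C. Norman, The collimation of magnetized winds, \emph{Astrophys. J.} 347 (1989), 1055.

\bibitem{HNa} J. Heyvaerts and C. Norman, Global asymptotic solutions for non-relativistic MHD jets and winds, \emph{Astrophys. J.} 596 (2003); arXiv:astro-ph/0309128.

\bibitem{HNb} J. Heyvaerts and C. Norman, Global asymptotic solutions for relativistic MHD jets and winds, \emph{Astrophys. J.} 596 (2003); arXiv:astro-ph/0309132.

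\bibitem{HNc} J. Heyvaerts and C. Norman, Kinetic energy flux versus Poynting flux in MHD winds and jets: the intermediate regime, \emph{Astrophys. J.} 596 (2003); arXiv:astro-ph/0309143.

\bibitem{KC} C. F. Kennel and F. V. Coroniti, Confinement of the Crab pulsar's wind by its supernova remnant, \emph{Astrophys. J.} 283 (1984), 694.

\bibitem{Li} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models}, Oxford University Press, 1998.

\bibitem{LE} Y. Lyubarsky and D. Eichler, The X-ray jet in the Crab Nebula: radical implications for pulsar theory?, \emph{Astrophys. J.} 562 (2001), 494.

\bibitem{Mo} C. S. Morawetz, Time decay for the nonlinear Klein--Gordon equation, \emph{Proc. Roy. Soc. London Ser. A} 306 (1968), 291.

\bibitem{O99} I. Okamoto, Do magnetized winds self-collimate?, \emph{Mon. Not. R. Astron. Soc.} 307 (1999), 253.

\bibitem{O03} I. Okamoto, Global asymptotic solutions for magnetohydrodynamic jets and winds, \emph{Astrophys. J.} 589 (2003), 671.

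\bibitem{Sa} T. Sakurai, Magnetic stellar winds: a 2-D generalization of the Weber--Davis model, \emph{Astron. Astrophys.} 152 (1985), 121.

\bibitem{Shu} F. H. Shu, J. Najita, E. C. Ostriker and H. Shang, Magnetocentrifugally driven flows from young stars and disks. V. Asymptotic collimation into jets, \emph{Astrophys. J.} 455 (1995), L155.

\bibitem{To} A. Tomimatsu, Asymptotic collimation of magnetized winds far outside the light cylinder, \emph{Publ. Astron. Soc. Japan} 46 (1994), 123.

\bibitem{Vl} N. Vlahakis, Ideal MHD solution to the $\sigma$ problem in Crab-like pulsar winds and general asymptotic analysis of magnetized outflows, \emph{Astrophys. J.} 600 (2004), 324.

\bibitem{WXX} S. Weng, C. Xie and Z. Xin, Structural stability of the transonic shock problem in a divergent three dimensional axisymmetric perturbed nozzle, arXiv:1908.01694.

\end{thebibliography}
\end{document}
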